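\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf One Dollar Each Suffices for Two Types of Non-Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how much money is needed to make an allocation of indivisible items envy-free when no single item changes the value of a bundle by more than one dollar. For additive valuations, one dollar per agent is enough. For arbitrary monotonic valuations, the best known guarantee for $n$ agents is $O(\log n)$ dollars per agent, and it is open whether one dollar suffices. We answer this question in the affirmative for any number of agents with at most two distinct valuations. The bound is tight, and it holds for goods, for chores, and for mixtures in which the agents agree on which items are goods. For $m$ items, our algorithm makes $O(nm)$ value queries. We also show that $1+4\varepsilon$ dollars per agent suffice when every valuation is within $\varepsilon$ of one of two types. We do not resolve the question for three or more types.
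\end{abstract}

\section{Introduction}

When indivisible items are shared among several agents, it is often impossible to prevent one agent from preferring another's share to her own. A common remedy is money: heirs who receive less of an estate are compensated in cash, and employees who take on unpleasant duties are paid a bonus. If the money comes from outside, one would like to know how much of it must be set aside in order to guarantee \emph{envy-freeness}.

\citet{HalpernSh19} posed this question under the normalization that each item is worth at most one dollar. \citet{BrustleDiNa20} showed that for additive valuations, a subsidy of one dollar per agent always suffices, which is the best possible. Much less is known for arbitrary monotonic valuations, where the normalization is imposed on marginal values. The per-agent bound was $2(n-1)$ in the work of Brustle et al. It was then lowered to $n-3/2$ for $n\geq 3$ by \citet{KawaseMaSu24}, to $O(\sqrt{n\log n})$ by \citet{DuprelatourSu26}, and very recently to $2+5\log_2 n$ by \citet{DuprelatourMaSu26}. The last of these papers points out that no monotonic instance is known to require more than one dollar per agent, and asks whether the one-dollar guarantee holds for all monotonic valuations.

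The known one-dollar results for many agents with differing preferences restrict the form of the valuations, for example by requiring additivity or marginal values in $\{0,1\}$. In this work, we leave the form of the valuations unrestricted and limit their number instead. This captures situations in which the agents belong to two populations, such as the members of two departments, and the members of each population have the same needs. We settle the question for two populations of any sizes. The general question remains open.

\subsection{Our Results}

In Section~\ref{sec:two}, we show that if the agents have at most two distinct monotonic valuations, then all goods can be allocated in an envy-free manner with a subsidy of at most one dollar per agent and at most $n-1$ dollars in total. Both bounds are tight. The same result holds for chores, and for mixtures of goods and chores on whose classification the agents agree. The solution can be computed with $O(nm)$ value queries and $O(n^2m)$ arithmetic operations. To the best of our knowledge, for unrestricted monotonic valuations the one-dollar bound was previously known only in the case of a single valuation, where it follows from a greedy argument, and in the case of two agents.

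The algorithm of \citet{DuprelatourMaSu26} only ever enlarges bundles, and its logarithmic loss is incurred while placing the last few goods. Our algorithm keeps all items allocated from the start. It begins with a solution in which every bundle suits the second type, and then moves items between bundles while lowering the utility level of the first type and raising that of the second. We show that this process cannot jump over the prescribed number of bundles for the first type.

In Section~\ref{sec:close}, we allow all agents to have different valuations. We prove that if each valuation is within $\varepsilon$ of one of two types on every bundle, then $1+4\varepsilon$ dollars per agent suffice. In particular, the error does not accumulate with the number of agents.

\subsection{Further Related Work}

The one-dollar guarantee is known for matroid rank valuations \citep{GokoIgKa22} and, more generally, for valuations with marginal values in $\{0,1\}$ \citep{BarmanKrNa22}. \citet{SarkarSa26} proved it for dichotomous chores and for dichotomous mixtures with a common classification of the items, and \citet{LuMaSu26} proved it for all additive mixtures of goods and chores. These results allow any number of distinct valuations, so they are incomparable to ours.

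Instances with few types of agents have served as a test case for other existence questions. For example, \citet{Mahara21} showed that allocations that are envy-free up to any good exist for two types of monotonic valuations.

Two ingredients of our proof appear in earlier work. Pricing bundles so that a small subsidy corresponds to a partition with nearly equal prices is the approach of \citet{DuprelatourSu26}, who equalize the prices in expectation. A discrete sweep that stops when a prescribed quota is reached was used by \citet{KyropoulouSuVo20} to split agents into two groups of given sizes. Our contribution is a way of moving items that keeps all prices in an interval of length one throughout such a sweep.

\section{Preliminaries}

Let $M$ be a set of $m\geq 1$ items and $N$ a set of $n\geq 2$ agents. A \emph{bundle} is a subset of $M$. Each agent $i$ has a valuation $v_i:2^M\to\mathbb{R}$ with $v_i(\emptyset)=0$. A \emph{value query} returns the value of a given bundle under a given valuation.

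\begin{definition}
\label{def:aligned}
A collection of valuations is said to be \emph{aligned} if $M$ can be partitioned into a set of \emph{goods} and a set of \emph{chores} such that for every valuation $v$ in the collection, every bundle $S$, and every item $x\notin S$,
\begin{itemize}
\item $0\leq v(S\cup\{x\})-v(S)\leq 1$ if $x$ is a good, and
\item $-1\leq v(S\cup\{x\})-v(S)\leq 0$ if $x$ is a chore.
\end{itemize}
\end{definition}

When there are no chores, these are exactly the monotonic valuations with marginal values at most one. We assume that the classification of the items is part of the input.

An \emph{allocation} $(A_i)_{i\in N}$ is a partition of $M$ into $n$ possibly empty bundles, one for each agent.

\begin{definition}
An allocation $(A_i)_{i\in N}$ together with subsidies $(p_i)_{i\in N}\in\mathbb{R}_{\geq 0}^N$ is said to be an \emph{envy-free solution} if
$v_i(A_i)+p_i\geq v_i(A_{i'})+p_{i'}$ for all $i,i'\in N$.
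\end{definition}

An instance has \emph{two types} if $N$ can be partitioned into sets $N_1$ and $N_2$ such that all agents in $N_t$ have the same valuation $w_t$, for $t=1,2$. We write $n_t=|N_t|$ and $[n]=\{1,\dots,n\}$.

\section{Two Types of Valuations}
\label{sec:two}

In this section, we assume that the instance has two types whose valuations $w_1$ and $w_2$ are aligned. We first introduce the objects that the algorithm maintains.

A \emph{state} consists of a partition $(B_1,\dots,B_n)$ of $M$ and two real numbers $\alpha$ and $\beta$, which we think of as the utility levels of the two types. The bundles in a state do not yet have owners. For each $j\in[n]$, define
\[
a_j=w_1(B_j)-\alpha,\qquad b_j=w_2(B_j)-\beta,\qquad q_j=\max\{a_j,b_j\}.
\]
Thus $a_j$ and $b_j$ are the amounts that the two types could pay for $B_j$ while retaining their utility levels. We call $q_j$ the \emph{price} of $B_j$. The state is said to be \emph{valid} if $0\leq q_j\leq 1$ for all $j\in[n]$. Finally, let
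\[
T=\{j\in[n]: a_j\geq b_j\}\qquad\text{and}\qquad T^+=\{j\in[n]: a_j>b_j\}.
\]

Before giving the proofs, we outline the argument. A valid state yields the desired solution as soon as $|T^+|\leq n_1\leq |T|$. We start from a valid state with $T=\emptyset$, and try to enlarge $T$ by decreasing $\alpha$ and increasing $\beta$. Validity prevents both of these changes only if some bundle in $T$ has price $1$ and some bundle outside $T$ has price $0$. In this case we move an item between these two bundles. Such a move may change which type is willing to pay more for either of the two. However, the first bundle can only leave $T$ and the second can only enter it, so $|T|$ changes by at most one.

We begin with the stopping condition.

\begin{lemma}
\label{lem:stop}
Consider a valid state with $|T^+|\leq n_1\leq|T|$. There is a partition of $[n]$ into sets $J_1$ and $J_2$ of sizes $n_1$ and $n_2$ such that $q_j=a_j$ for all $j\in J_1$ and $q_j=b_j$ for all $j\in J_2$. Giving the bundles indexed by $J_t$ to the agents in $N_t$, with a subsidy of $1-q_j\in[0,1]$ attached to $B_j$, results in an envy-free solution.
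\end{lemma}

\begin{proof}
Choose $J_1$ of size $n_1$ with $T^+\subseteq J_1\subseteq T$, and let $J_2=[n]\setminus J_1$. Then $a_j\geq b_j$ on $J_1$ and $a_j\leq b_j$ on $J_2$, which proves the first claim. An agent in $N_1$ values $B_j$ and its subsidy at
\[
w_1(B_j)+1-q_j=\alpha+1+(a_j-q_j)\leq\alpha+1,
\]
and equality holds for every $j\in J_1$. Hence she envies no one. The same argument, with $\beta$, $b_j$, and $J_2$, applies to the agents in $N_2$.
\end{proof}

The starting state comes from the usual greedy procedure for a single valuation.

\begin{lemma}
\label{lem:start}
A valid state with $T=\emptyset$ can be computed using $O(n+m)$ value queries.
\end{lemma}

\begin{proof}
Start with $n$ empty bundles and insert the items one at a time. Add each good to a bundle of minimum value according to $w_2$, and each chore to a bundle of maximum value according to $w_2$.

We claim that the values of the bundles always lie in an interval of length one. This holds initially. Suppose that it holds before an item is inserted, and let $\ell$ and $h$ be the minimum and maximum values at that time. If the item is a good, the enlarged bundle has value in $[\ell,\ell+1]$, and so do all other bundles. If it is a chore, the same is true of the interval $[h-1,h]$. This proves the claim.

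Once all items are inserted, set $\beta=\min_j w_2(B_j)$ and $\alpha=1+\max_j w_1(B_j)$. Then $a_j<0\leq b_j\leq 1$ for all $j$, so the state is valid and $T=\emptyset$.
\end{proof}

The next lemma describes the only way in which we modify the bundles afterwards.

\begin{lemma}
\label{lem:transfer}
Consider a valid state, and let $z,y\in[n]$ be such that $a_z=1$ and $a_y<b_y=0$. Then $B_z$ contains a good or $B_y$ contains a chore. Moreover, if we move either a good from $B_z$ to $B_y$ or a chore from $B_y$ to $B_z$, and keep $\alpha$ and $\beta$ unchanged, then
\begin{itemize}
\item[(i)] the new state is valid;
\item[(ii)] $a_z\geq 0$ in the new state; and
\item[(iii)] $|T|$ changes by at most one.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $z\neq y$. If $B_z$ contained only chores and $B_y$ only goods, we would have $w_1(B_z)\leq 0\leq w_1(B_y)$. This would imply $a_z\leq a_y$, contradicting $a_y<0<a_z$.

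By Definition~\ref{def:aligned}, either kind of move decreases each of $a_z$ and $b_z$ by an amount in $[0,1]$, and increases each of $a_y$ and $b_y$ by an amount in $[0,1]$. Before the move we have $a_z=1$, $b_z\leq 1$, $a_y<0$, and $b_y=0$. Hence, after the move,
\[
0\leq a_z\leq 1,\qquad b_z\leq 1,\qquad 0\leq b_y\leq 1,\qquad a_y<1.
\]
The other bundles are unaffected, so (i) and (ii) follow.

For (iii), observe that $z\in T$ and $y\notin T$ before the move. The only possible changes to $T$ are therefore that $z$ leaves it and that $y$ enters it. Whether one, both, or neither of these occurs, $|T|$ changes by at most one.
\end{proof}

We are now ready to prove our main result.

\begin{theorem}
\label{thm:main}
For any number of agents with two types of aligned valuations, there always exists an envy-free solution in which every agent receives a subsidy of at most $1$. Such a solution can be computed using $O(nm)$ value queries and $O(n^2m)$ arithmetic operations and comparisons.
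\end{theorem}

\begin{proof}
Start from the state given by Lemma~\ref{lem:start}. As long as $|T|<n_1$, perform the first of the following steps that applies. Since $|T|<n_1\leq n$, there is always an index outside $T$.
\begin{itemize}
\item[(S1)] If $a_j<1$ for all $j\in[n]$, decrease $\alpha$ by
\[
\delta=\min\Big\{\min_{j\in[n]}(1-a_j),\ \min_{j\notin T}(b_j-a_j)\Big\}>0.
\]
\item[(S2)] If $b_j>0$ for all $j\notin T$, increase $\beta$ by
\[
\delta=\min_{j\notin T}\ \min\{b_j,\ b_j-a_j\}>0.
\]
\item[(S3)] Choose $z$ with $a_z=1$ and $y\notin T$ with $b_y=0$, and move one item between $B_z$ and $B_y$ as in Lemma~\ref{lem:transfer}.
\end{itemize}

We first show that the following invariant holds throughout: the state is valid and $|T^+|\leq n_1$. This is true at the start. Assume that it holds before some step, and let $T_0$ denote the set $T$ at that time, so that $|T_0|\leq n_1-1$. We consider the three kinds of steps in turn.
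\begin{itemize}
\item Case 1: Step (S1) is performed. Every $a_j$ increases by $\delta$ and remains at most $1$, while the $b_j$ are unchanged. No price decreases and no price exceeds $1$, so the state remains valid. For $j\notin T_0$ we still have $a_j\leq b_j$, by the choice of $\delta$. Hence $T^+\subseteq T_0$ after the step.

\item Case 2: Step (S2) is performed. Every $b_j$ decreases by $\delta$, while the $a_j$ are unchanged. For $j\in T_0$, the price equals $a_j$ both before and after the step. For $j\notin T_0$, the choice of $\delta$ ensures that $b_j\geq\max\{0,a_j\}$ after the step, so the price is $b_j\in[0,1]$. The state thus remains valid, and again $T^+\subseteq T_0$.

\item Case 3: Step (S3) is performed. Validity gives $a_j\leq 1$ for all $j$, and $b_j=q_j\geq 0$ for all $j\notin T_0$. Since neither (S1) nor (S2) applies, the required indices $z$ and $y$ exist. We have $a_y<b_y$ because $y\notin T_0$, so Lemma~\ref{lem:transfer} applies. It implies that the new state is valid and satisfies $|T^+|\leq|T|\leq|T_0|+1\leq n_1$.
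\end{itemize}
This proves the invariant. If the process stops, we have $|T^+|\leq n_1\leq|T|$, and Lemma~\ref{lem:stop} yields the desired solution.

It remains to bound the number of steps. Call an index $j$ \emph{marked} if $a_j\geq 0$. A marked index stays marked. Indeed, step (S1) increases every $a_j$ and step (S2) does not change any of them. Step (S3) affects only $y$, which is unmarked beforehand, and $z$, which is marked afterwards by Lemma~\ref{lem:transfer}(ii).

In step (S3), a good always moves from a marked index to an unmarked one. It can therefore never return to a bundle that it has left, and so it moves at most $n-1$ times. A chore always moves from an unmarked index to a marked one, and so it moves at most once. Hence step (S3) is performed at most $(n-1)m$ times.

Steps (S1) and (S2) never remove an index from $T$, and step (S3) decreases $|T|$ by at most one. It follows that at most $n+(n-1)m$ steps of kind (S1) or (S2) enlarge $T$. Consider a step that is of one of these two kinds but does not enlarge $T$.
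\begin{itemize}
\item If it is of kind (S1), then $\delta=\min_j(1-a_j)$. Some $a_j$ equals $1$ afterwards, so the next step is not of kind (S1).
\item If it is of kind (S2), then $\delta=\min_{j\notin T}b_j$. Some $j\notin T$ has $b_j=0$ afterwards, and some $a_j$ still equals $1$, so the next step is of kind (S3).
\end{itemize}
At most two such steps can thus occur in a row, and the total number of steps is $O(nm)$.

Each step takes $O(n)$ operations if we keep the goods and the chores of each bundle in separate lists. Only step (S3) changes any bundle, and it requires four new value queries. Together with Lemma~\ref{lem:start}, this gives the stated bounds and completes the proof.
\end{proof}

Subtracting the smallest subsidy from all subsidies preserves envy-freeness and leaves some agent with no subsidy. This yields the following:

\begin{corollary}
\label{cor:total}
For $n$ agents with two types of aligned valuations, a total subsidy of $n-1$ always suffices for envy-freeness. In particular, this holds for two types of monotonic valuations with marginal values at most one.
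\end{corollary}

The next proposition records that neither bound can be improved. The example for goods is due to \citet{HalpernSh19}.

\begin{proposition}
\label{prop:tight}
For any $n_1$ and $n_2$, both for goods and for chores, there is an instance with two types in which every envy-free solution has total subsidy at least $n-1$ and gives some agent a subsidy of at least $1$.
\end{proposition}

\begin{proof}
Let $w_1=w_2$ be additive. In an envy-free solution, the value of a bundle plus its subsidy must then be the same for all agents. If there is a single good of value $1$, each of the $n-1$ agents who do not receive it needs a subsidy of at least $1$. If instead there are $n-1$ chores of value $-1$ each, some agent receives no chore. Every agent then needs a subsidy at least as large as her number of chores, and both claims follow.
\end{proof}

\section{Valuations Close to Two Types}
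\label{sec:close}

So far, we have assumed that agents of the same type agree exactly. If they agree only approximately, the solution of Theorem~\ref{thm:main} may leave a small amount of envy between many pairs of agents, and in general such amounts can add up along a long path of agents. We now show that this does not happen here.

We use the following standard consequence of duality for the assignment problem \citep{ShapleySh71,HalpernSh19}. For any real numbers $(r_{ij})_{i\in N,\,j\in[n]}$, one can compute in polynomial time a bijection $\sigma:N\to[n]$ and real numbers $d_1,\dots,d_n$ such that
\begin{equation}
\label{eq:dual}
r_{i,\sigma(i)}-d_{\sigma(i)}\geq r_{ij}-d_j\qquad\text{for all } i\in N \text{ and } j\in[n].
\end{equation}

\begin{theorem}
\label{thm:close}
Let $w_1$ and $w_2$ be aligned valuations, and let $\varepsilon\geq 0$. Suppose that the agents are partitioned into sets $N_1$ and $N_2$ such that $|v_i(S)-w_t(S)|\leq\varepsilon$ for all $t\in\{1,2\}$, $i\in N_t$, and $S\subseteq M$. Then there exists an envy-free solution in which every agent receives a subsidy of at most $1+4\varepsilon$.
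\end{theorem}

\begin{proof}
We may assume that both sets are nonempty. Otherwise, we split the agents into two nonempty sets and use the same reference valuation for both.

Run the algorithm of Theorem~\ref{thm:main} on $w_1$ and $w_2$ with $n_t=|N_t|$. Consider its final state and the sets $J_1$ and $J_2$ from Lemma~\ref{lem:stop}. Write $\gamma_1=\alpha$ and $\gamma_2=\beta$, and for $i\in N_t$ let
\[
r_{ij}=v_i(B_j)-\gamma_t-q_j.
\]
Then $r_{ij}\leq\varepsilon$ for all $j\in[n]$, and $r_{ij}\geq-\varepsilon$ for all $j\in J_t$.

Choose $\sigma$ and $d$ satisfying \eqref{eq:dual}, and let $\mu_t=\min_{j\in J_t}d_j$. Assume without loss of generality that $\mu_1\leq\mu_2$. For $i\in N_t$, applying \eqref{eq:dual} to an index $j\in J_t$ with $d_j=\mu_t$ gives
\begin{equation}
\label{eq:own}
r_{i,\sigma(i)}-d_{\sigma(i)}\geq-\varepsilon-\mu_t,\qquad\text{and hence}\qquad d_{\sigma(i)}\leq\mu_t+2\varepsilon.
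\end{equation}

We claim that we may assume $\mu_2\leq\mu_1+2\varepsilon$. Suppose that this fails. By \eqref{eq:own}, no agent in $N_1$ is assigned an index in $J_2$, so $\sigma(N_1)=J_1$ and $\sigma(N_2)=J_2$. Decrease $d_j$ by $\mu_2-\mu_1-2\varepsilon$ for every $j\in J_2$. The inequalities \eqref{eq:dual} continue to hold for the agents in $N_2$, since their comparisons within $J_2$ are unchanged and their comparisons with $J_1$ improve. For an agent $i\in N_1$, the comparisons within $J_1$ are unchanged, while for $j\in J_2$ the new numbers satisfy
\[
r_{ij}-d_j\leq\varepsilon-(\mu_1+2\varepsilon)=-\varepsilon-\mu_1\leq r_{i,\sigma(i)}-d_{\sigma(i)}.
\]
Thus \eqref{eq:dual}, and with it \eqref{eq:own}, holds for the new numbers, and now $\mu_2=\mu_1+2\varepsilon$. This proves the claim.

Since every index is assigned to some agent, \eqref{eq:own} and the claim imply that $\mu_1\leq d_j\leq\mu_1+4\varepsilon$ for all $j$. Give $B_{\sigma(i)}$ to agent $i$, and attach to each $B_j$ the subsidy
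\[
(1-q_j)+(\mu_1+4\varepsilon-d_j)\in[0,\,1+4\varepsilon].
\]
Agent $i$ values $B_j$ and its subsidy at $r_{ij}-d_j$ plus a quantity that does not depend on $j$. The solution is therefore envy-free by \eqref{eq:dual}.
\end{proof}

Note that Theorem~\ref{thm:close} requires only the two reference valuations to be aligned. The agents' own valuations may be pairwise distinct and need not be monotonic.

\section{Conclusion and Future Work}

In this paper, we show that the one-dollar guarantee for additive valuations extends to any number of agents with two types of arbitrary monotonic valuations, as well as to chores and to aligned mixtures. The solution can be found efficiently, and the guarantee degrades only by a constant multiple of $\varepsilon$ when the valuations are perturbed by $\varepsilon$.

Our results fall short of answering the question of \citet{DuprelatourMaSu26} in full. The next case is that of three types, where our argument does not apply as it stands. A single move between two bundles may make a third type the highest bidder for both of them, so the number of bundles assigned to that type can jump over its target. It also remains open whether a constant subsidy per agent, or a total subsidy of $O(n)$, suffices for all monotonic valuations. For two types, it would be interesting to know whether the agents' agreement on which items are goods can be dropped, as it can for additive valuations \citep{LuMaSu26}.

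\end{document}
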